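\documentclass{amsart}
\usepackage{amssymb}

\title[Right ideals and indecomposable matrices]{Right ideals, indecomposable matrices and a formula of Bacher and Reutenauer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\GL}{GL}


\begin{document}

\maketitle

{\bf Abstract.}
We give a short proof of the formula of Bacher and Reutenauer for the number of right ideals of codimension $n$ in the group algebra over $\mathbb F_q$ of the free group of rank two. A greedy choice of basis identifies these ideals with the indecomposable invertible matrices of size $n+1$ having first column $(1,0,\dots,0)^T$. Gaussian elimination on such matrices gives the formula term by term.

\medskip
Mathematics Subject Classification Numbers: Primary: 05A15, Secondary: 05A19, 16S34

\section{Introduction}

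The free group of rank two has as many subgroups of index $n$ as there are indecomposable permutations of $n+1$ letters. These numbers go back to Hall \cite{H} and Comtet \cite{Cm}, and bijections are due to Dress and Franz \cite{DF}, Sillke \cite{Si} and others. Bacher and Reutenauer \cite{BR} found a linear analogue, Theorem \ref{mainr} below, in which subgroups become right ideals of the group algebra and permutations are weighted by their inversions.

Their proof, the only published one that we know, starts from a normal form for right ideals of the free associative algebra, indexed by binary trees. For each tree, the two generators are made invertible separately, with the help of a theorem of Haglund \cite{Hg}. The counts are then reassembled through a twisted order on words, a bijection between right congruences and permutations, and identities relating statistics of trees, hooks and left-to-right maxima. A different approach would be to imitate Hall and sort representations with a marked vector according to the submodule which this vector generates. This leads to a recursion, still to be matched with a recursion for permutations. Computations of that kind appear in the work of Mozgovoy and Reineke \cite{MR} on character varieties of free groups, where the inversion polynomials of indecomposable permutations also occur.

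The proof given here needs no trees, generating series or recursive formulae, and it quotes no result beyond elementary linear algebra. We show that a right ideal amounts to a single indecomposable matrix (Theorem \ref{bijection}). The permutation attached to the ideal is the permutation of the pivots of that matrix.

Both of our tools are classical. Growing a basis from a cyclic vector is Schreier's technique, used for free algebras and free group algebras by Lewin \cite{Lw} and for noncommutative Hilbert schemes by Reineke \cite[Section 3]{R}. Lemma \ref{gauss} is the Bruhat decomposition of $\GL_m$; the same elimination is used in \cite[Section 4.1]{BR} to prove Haglund's theorem. The step which we believe to be new is to take coordinates not in the greedy basis $(f_i)$ but in its image $(f_ia)$ under one generator. Invertibility of $a$ is then automatic, the tree disappears, and the only remaining condition is indecomposability. This exchange of an automorphism for an ordered basis is in the spirit of Foata's fundamental transformation, which underlies the bijection of \cite{Si}, and of Leinster's count of nilpotent operators \cite{Ls}.

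\section{Main result}\label{main}

We write $[i]=\{1,\dots,i\}$. Let $\mathrm{Indec}_m$ be the set of \emph{indecomposable} permutations in $S_m$, those $\theta$ with $\theta([i])\neq[i]$ for $0<i<m$. Let $\inv(\theta)$ be the number of \emph{inversions} of $\theta\in S_m$, that is, of pairs $(i,k)$ with $i<k$ and $\theta(i)>\theta(k)$, and put
$$p(\theta)=\bigl|\{(i,j)\in[m]^2:\ j<\theta(i)\ \text{ or }\ i>\theta^{-1}(j)\}\bigr|.$$
For a field $K$, the group algebra of the free group on $a,b$ is denoted by $K\langle a,b,a^{-1},b^{-1}\rangle$.

\begin{theorem}[Bacher and Reutenauer]\label{mainr}
For $n\geq1$, the algebra $\mathbb F_q\langle a,b,a^{-1},b^{-1}\rangle$ has exactly
\begin{equation}\label{formula}
(q-1)^{n+1}q^{\frac{(n+1)(n-2)}2}\sum_{\theta\in\mathrm{Indec}_{n+1}}q^{\inv(\theta)}
=\Bigl(\frac{q-1}{q}\Bigr)^{n+1}\sum_{\theta\in\mathrm{Indec}_{n+1}}q^{p(\theta)}
\end{equation}
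right ideals of codimension $n$.
\end{theorem}

The hypothesis $n\geq 1$ is implicit in \cite{BR}; for $n=0$ both expressions equal $(q-1)/q$.

We say that an $m\times m$ matrix \emph{splits at $i$} if its first $i$ rows vanish outside its first $i$ columns. It is \emph{indecomposable} if it splits at no $i$ with $0<i<m$. Theorem \ref{mainr} will be read off from the following statement.

\begin{theorem}\label{bijection}
Let $K$ be any field and let $n\geq1$. The right ideals of codimension $n$ in $K\langle a,b,a^{-1},b^{-1}\rangle$ are in bijection with the indecomposable matrices in $\GL_{n+1}(K)$ whose first column is $(1,0,\dots,0)^T$.
\end{theorem}

\section{Inversions and Gaussian elimination}\label{sectgauss}

Let $\theta\in S_m$. Substituting $j=\theta(k)$, we see that $p(\theta)$ counts the pairs $(i,k)$ with $k<i$ or $\theta(k)<\theta(i)$. Among them, $\binom m2$ satisfy $k<i$ and the others are the inversions. Hence
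\begin{equation}\label{hooks}
p(\theta)=\binom m2+\inv(\theta).
\end{equation}
Since $\binom{n+1}2-(n+1)=\frac{(n+1)(n-2)}2$, the two sides of (\ref{formula}) are equal.

An $m\times m$ matrix $H$ has \emph{type} $\theta$ if, for each $i$, the last nonzero entry of row $i$ lies in column $\theta(i)$ and has only zeros below it. Such a matrix consists of $m$ nonzero entries $H_{i,\theta(i)}$, one arbitrary entry $H_{i,\theta(k)}$ for each inversion $(i,k)$, and zeros. It is invertible, being triangular when its columns are listed in the order $\theta(1),\dots,\theta(m)$.

\begin{lemma}\label{gauss}
Every $G\in\GL_m(K)$ factors uniquely as $G=LH$, where $L$ is lower triangular with diagonal entries $1$ and $H$ has some type $\theta\in S_m$. Moreover, $G$ splits at $i$ if and only if $\theta([i])=[i]$.
\end{lemma}

\begin{proof}
In terms of the rows $g_i$ of $G$ and $h_i$ of $H$, the equation $G=LH$ reads $h_i=g_i-\sum_{k<i}L_{ik}h_k$. Suppose that $h_1,\dots,h_{i-1}$ have been found. In the columns $\theta(1),\dots,\theta(i-1)$ they form an invertible triangular matrix, so exactly one choice of the $L_{ik}$ makes $h_i$ vanish in these columns. As the rows of $G$ are independent, $h_i\neq0$, and its last nonzero entry determines $\theta(i)$. Finally, $g_1,\dots,g_i$ and $h_1,\dots,h_i$ span the same space. Thus $G$ splits at $i$ if and only if $H$ does, which means that $\theta([i])\subseteq[i]$.
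\end{proof}

\section{Right ideals in $K\langle a,b,a^{-1},b^{-1}\rangle$}\label{sectideals}

We prove Theorem \ref{bijection}. Put $R=K\langle a,b,a^{-1},b^{-1}\rangle$. The map $I\mapsto(R/I,1+I)$ identifies right ideals of codimension $n$ with isomorphism classes of pairs $(V,v)$, where $V$ is a right $R$-module of dimension $n$ and $v$ generates $V$; the inverse map takes the annihilator of $v$. A module structure on $V$ is simply a pair of linear automorphisms $a,b$. As the dimension is finite, any subspace stable under $a$ and $b$ is a submodule.

Let $e_1,\dots,e_n$ be the standard basis of $K^n$. A matrix $G$ of size $n+1$ with first column $(1,0,\dots,0)^T$ has rows $(1,r_0),(0,r_1),\dots,(0,r_n)$, with $r_i\in K^n$. It is invertible if and only if $r_1,\dots,r_n$ is a basis. It splits at $i+1$ if and only if $r_0,\dots,r_i$ all lie in the span of $e_1,\dots,e_i$. Therefore $G$ is indecomposable if and only if
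\begin{equation}\label{rank}
\text{the list }\Lambda_i=(r_0,e_1,r_1,\dots,e_i,r_i)\text{ has rank}>i\quad\text{for }0\leq i<n.
\end{equation}

\subsection{From ideals to matrices}
Given $(V,v)$, define $f_1,\dots,f_n$ successively: $f_{i+1}$ is the first vector of the list
\begin{equation}\label{list}
(v,\,f_1a,\,f_1b,\,\dots,\,f_ia,\,f_ib)
\end{equation}
lying outside the span of $f_1,\dots,f_i$. Such a vector exists for $0\leq i<n$, since otherwise this span would be a proper submodule containing $v$. So $(f_i)$ is a basis of $V$, and hence so are $(f_ia)$ and $(f_ib)$. Identify $V$ with $K^n$ by means of the basis $(f_ia)$, and define $r_0,\dots,r_n$ so that
\begin{equation}\label{dictionary}
v=r_0,\qquad f_ia=e_i,\qquad f_ib=r_i\qquad(1\leq i\leq n).
\end{equation}
The list (\ref{list}) is now $\Lambda_i$. It contains the independent vectors $f_1,\dots,f_{i+1}$, so (\ref{rank}) holds. We obtain an invertible indecomposable matrix $G$, which depends only on the isomorphism class of $(V,v)$.

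\subsection{From matrices to ideals}
Given an invertible indecomposable $G$ as above, let $f_{i+1}$ be the first vector of $\Lambda_i$ lying outside the span of $f_1,\dots,f_i$. By (\ref{rank}) this defines a basis $f_1,\dots,f_n$ of $V=K^n$. Now use (\ref{dictionary}) as the definition of a vector $v$ and of two automorphisms $a,b$ of $V$. Each $f_{i+1}$ occurs in the list (\ref{list}), so all the $f_i$ lie in $vR$ by induction. Thus $v$ generates $V$.

\medskip
In either construction the lists (\ref{list}) and $\Lambda_i$ coincide, and the same rule selects $f_{i+1}$ from them. By induction on $i$, performing one construction after the other selects the same vectors $f_i$ twice, and (\ref{dictionary}) then returns the initial data. The two constructions are therefore mutually inverse.\hfill$\Box$

\medskip
{\bf Example.} Let $V$ have basis $v,w$, with $a$ fixing and $b$ exchanging these vectors. Then $f_1=e_1=v$ and $f_2=e_2=w$, so that $(r_0,r_1,r_2)=(e_1,e_2,e_1)$ and
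$$G=\begin{pmatrix}1&1&0\\0&0&1\\0&1&0\end{pmatrix}
=\begin{pmatrix}1&0&0\\0&1&0\\1&0&1\end{pmatrix}
\begin{pmatrix}1&1&0\\0&0&1\\-1&0&0\end{pmatrix}.$$
The last factor has the indecomposable type $\theta=231$.

\section{Proof of Theorem \ref{mainr}}\label{sectproof}

By Theorem \ref{bijection} and Lemma \ref{gauss}, we have to count the pairs $(L,H)$ such that the type $\theta$ of $H$ lies in $\mathrm{Indec}_{n+1}$ and the first column of $LH$ is $(1,0,\dots,0)^T$. The latter condition reads
\begin{equation}\label{column}
H_{11}=1,\qquad L_{i1}=-\sum_{k=2}^{i}L_{ik}H_{k1}\qquad(2\leq i\leq n+1).
\end{equation}
Fix $\theta$. Without (\ref{column}), a pair $(L,H)$ is given by $n+1$ nonzero entries and $\binom{n+1}2+\inv(\theta)=p(\theta)$ arbitrary entries. One of the arbitrary entries is $H_{11}$, because $n\geq1$ and indecomposability force $\theta(1)>1$. Equations (\ref{column}) therefore just prescribe the $n+1$ arbitrary entries $H_{11},L_{21},\dots,L_{n+1,1}$ as functions of the other entries. This leaves
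$$(q-1)^{n+1}q^{p(\theta)-(n+1)}$$
pairs over $\mathbb F_q$. Summing over $\theta\in\mathrm{Indec}_{n+1}$ gives (\ref{formula}).\hfill$\Box$

\section{Conclusion}

Finiteness of the field was used only in the final count. Over any field $K$, the proof partitions the right ideals of codimension $n$ into subsets indexed by $\theta\in\mathrm{Indec}_{n+1}$ and parametrized by $(K^*)^{n+1}\times K^{\frac{(n+1)(n-2)}2+\inv(\theta)}$. These are cells of the shape described at the end of \cite{BR}.

The extension to more generators, raised in the same place, requires no further idea. For free generators $a,b_1,\dots,b_d$ with $d\geq1$, replace each $f_kb$ in (\ref{list}) by $f_kb_1,\dots,f_kb_d$, and let $B_s$ be the matrix whose rows are the coordinates of $f_1b_s,\dots,f_nb_s$ in the basis $(f_ia)$. The argument of Section \ref{sectideals} identifies right ideals of codimension $n$ with the tuples $(r_0,B_1,\dots,B_d)\in K^n\times\GL_n(K)^d$ such that, for $0\leq i<n$, the span of $e_1,\dots,e_i$ never contains both $r_0$ and the first $i$ rows of every $B_s$. Lemma \ref{gauss}, applied to $\left(\begin{smallmatrix}1&r_0\\0&B_1\end{smallmatrix}\right)$ and to $B_2,\dots,B_d$, gives types $\theta\in S_{n+1}$ and $\sigma_2,\dots,\sigma_d\in S_n$. The condition becomes: no $i$ with $0\leq i<n$ satisfies both $\theta([i+1])=[i+1]$ and $\sigma_s([i])=[i]$ for all $s$. The case $i=0$ gives $\theta(1)>1$, so the count of Section \ref{sectproof} applies to the first matrix, while each $\sigma_s$ accounts for $(q-1)^nq^{\binom n2+\inv(\sigma_s)}$ matrices $B_s$. Over $\mathbb F_q$, the number of right ideals of codimension $n\geq1$ is thus
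$$(q-1)^{dn+1}\,q^{d\binom n2-1}\sum q^{\inv(\theta)+\inv(\sigma_2)+\dots+\inv(\sigma_d)},$$
where the sum runs over the tuples satisfying this condition. For $n=2$ this equals $q^d(q-1)^{2d+1}\bigl((q+1)^{d+1}-1\bigr)$, which has the form conjectured by Kassel and Reutenauer \cite[Section 1]{KR} and agrees with the value they give for three generators.

\end{document}
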